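\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\dimh}{dim_H}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}

\title[Exact approximation by algebraic numbers]{Mass transference and exact approximation by algebraic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\ge2$ and let $\Psi$ be any non-increasing function with $\Psi(H)=o(H^{-n-1})$. I show that some real numbers are approximable by algebraic numbers of degree at most $n$ to the order $\Psi$, but not to the order $c\Psi$ for any $c<1$. These numbers form a set of the same Hausdorff dimension as the set of all $\Psi$-approximable numbers. The same holds for small values of integer polynomials.

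This extends the theorems of V.~Jarn\'ik and of Y.~Bugeaud and C.~G.~Moreira from rational numbers to algebraic numbers of any degree. The dimension estimate resembles a mass transference argument of T.~Persson.
\end{abstract}

\maketitle

\section{Exact approximation order}

Metric number theory gives a good description of the points that can be approximated at least as well as a given function prescribes. Much less is known about the points that can be approximated precisely that well, and no better.

Let $\Psi\colon[1,\infty)\to(0,\infty)$ be non-increasing. The height $H(P)$ of a polynomial is the largest absolute value of its coefficients, and the height $H(\alpha)$ of an algebraic number is that of its minimal polynomial over $\Z$. Put
\begin{align*}
W_n^*(\Psi)&=\{\,x\in\R: |x-\alpha|<\Psi(H(\alpha))\text{ for infinitely many }\alpha\,\},\\
W_n(\Psi)&=\{\,x\in\R: |P(x)|<H(P)\Psi(H(P))\text{ for infinitely many }P\,\},
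\end{align*}
where $\alpha$ runs over the real algebraic numbers of degree at most $n$, and $P$ over the non-zero integer polynomials of degree at most $n$. The sets of exact approximation order are
\[
E_n^*(\Psi)=W_n^*(\Psi)\setminus\bigcup_{0<c<1}W_n^*(c\Psi),\qquad
E_n(\Psi)=W_n(\Psi)\setminus\bigcup_{0<c<1}W_n(c\Psi).
\]
The problem is to decide if these sets are non-empty, and to find their dimension.

For rational approximation, V.~Jarn\'ik \cite{jarnik} proved in 1931 that numbers of exact order $\Psi$ exist whenever $\Psi(H)=o(H^{-2})$. V.~Beresnevich, D.~Dickinson and S.~Velani \cite{bdv} asked for the dimension. It was found by Y.~Bugeaud \cite{bugeaud03} under extra assumptions on $\Psi$, and by Y.~Bugeaud and C.~G.~Moreira \cite{bm} in general.

P.~Bandi and N.~de~Saxc\'e \cite{bds} solved the corresponding problem for rational approximation in $\R^n$. Recent developments include work by P.~Bandi and R.~Fregoli \cite{bf} on weighted approximation and by Y.~He, B.~Li and B.~Wang \cite{hlw} on matrices. In these papers all coordinates of the point can be varied independently. In our problem the point $(x,x^2,\ldots,x^n)$ is confined to a curve. For simultaneous rational approximation on this curve, J.~Schleischitz \cite{schleischitz} constructed points of exact order when the approximation function decreases rapidly.

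The dimensions of $W_n^*(\Psi)$ and $W_n(\Psi)$ are known from the work of A.~Baker and W.~M.~Schmidt \cite{bs} and V.~I.~Bernik \cite{bernik}. Hausdorff measures give finer results, which distinguish functions that differ by a logarithmic factor; see the book by Y.~Bugeaud \cite{book}. They do not distinguish $\Psi$ from $c\Psi$. As far as I know, for $n\ge2$ even the existence of numbers of exact order has been open in general, for instance for $\Psi(H)=H^{-w-1}$ with $w$ slightly larger than $n$. We solve both the existence problem and the dimension problem for all $\Psi(H)=o(H^{-n-1})$, see Theorem~\ref{the:main}.

The dimension estimate resembles the proof of T.~Persson's mass transference principle for general shapes \cite{persson}. He takes disjoint balls and spreads the mass of each ball uniformly over an open subset, which may have any shape. The Riesz energy of the new measure splits into the interaction between different balls, which is harmless, and the self-energies of the subsets. His theorem produces sets with large intersections, so it does not apply here: the sets $E_n(\Psi)$ and $E_n(\Psi/2)$ are disjoint. We instead repeat the transference infinitely many times, moving the mass into scattered unions of intervals on which the best approximation has just the required quality.

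Most of the work is to show that these unions are large enough. The difficulty is that algebraic numbers of similar height can cluster. The points at the right distance from one of them could then all be too close to another.

Section~\ref{sec:good} introduces the intervals on which the construction takes place, and Section~\ref{sec:results} contains the results. The theorem is proved in Section~\ref{sec:proof}, apart from the lemma which deals with clusters, proved in Section~\ref{sec:landing}. Two measure estimates are left to the Appendix.

\section{Good intervals}\label{sec:good}

We fix $n\ge2$. All polynomials have degree at most $n$, and unless they are called real, they are non-zero with integer coefficients. The constants implied by $\ll$, $\gg$ and $\asymp$ depend only on $n$ unless something else is said. We write $\|P\|_I=\sup_I|P|$. For real polynomials and intervals $J\subset I\subset[0,1]$ we have
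\begin{equation}\label{eq:markov}
\|P'\|_I\ll\|P\|_I/|I|,\qquad \|P\|_J\gg(|J|/|I|)^n\|P\|_I .
\end{equation}
We also use that every root $\alpha$ of $P$ has $H(\alpha)\ll H(P)$, and Liouville's inequality $|\alpha-\alpha'|\gg H(\alpha)^{-n}H(\alpha')^{-n}$ for distinct algebraic numbers of degree at most $n$; see \cite[Appendix~A]{book}.

An interval \emph{of scale $u$} is a closed dyadic subinterval of $[0,1]$ of length $2^{-u}$. Put
\[
Q_t=2^{t/(n+1)},\qquad \gamma=\frac1{2n+2}.
\]
For $I$ of scale $u$ and integers $t\ge u$, define
\[
m_t(I)=\min_{H(P)\le Q_t}\|P\|_I,\qquad
w_t(I)=\frac{Q_t^{-n}2^{\gamma(t-u)}}{m_t(I)},\qquad
\Phi(I)=\sum_{t\ge u}w_t(I)^p .
\]
The exponent $p$ is specified by the next lemma. The sum converges, since $m_t(I)\gg|I|^n$.

\begin{lemma}\label{lem:contraction}
There are $p\in(0,1)$ and $C_1\ge1$, depending only on $n$, such that for $I$ of scale $u$ and integers $L\ge0$, the mean of $\Phi$ over the subintervals of $I$ of scale $u+L$ is at most $C_1(2^{-p\gamma L}\Phi(I)^n+1)$.
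\end{lemma}

The proof is in the Appendix. Inequalities of this kind go back to A.~Eskin, G.~Margulis and S.~Mozes \cite{emm}. The idea of controlling polynomials of larger height through their derivatives comes from the work on badly approximable points on curves by V.~Beresnevich \cite{beresnevich} and by V.~Beresnevich, E.~Nesharim and L.~Yang \cite{bny}.

We call $I$ \emph{good} if $\Phi(I)\le4C_1$. By Lemma~\ref{lem:contraction},
\begin{equation}\label{eq:half}
\begin{gathered}
\text{if }2^{p\gamma L}\ge\Phi(I)^n,\text{ then at least half of the subintervals}\\
\text{of $I$ of scale $u+L$ are good.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:good}
There are constants $c_0\in(0,1)$ and $M\ge1$ such that every good interval $I$ of scale $u$ has the following properties.
\begin{enumerate}
\item[(a)] $m_t(I)\gg Q_t^{-n}2^{\gamma(t-u)}$ for $t\ge u$.
\item[(b)] If $H(P)\le c_0Q_u$, then $|P(x)|\ge\frac12\|P\|_I\gg Q_u^{-n}$ for all $x\in I$.
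\item[(c)] Let $N_I(P)=\max\{H(P)/Q_u,\,Q_u^n\|P\|_I\}$. The lattice of integer polynomials has a basis in which the real polynomial $P_a$ with coordinates $a\in\R^{n+1}$ satisfies $N_I(P_a)\asymp|a|$.
\item[(d)] The middle half of $I$ contains an algebraic number of degree at most $n$ and height at most $MQ_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. Part (b) follows from (a), since $P$ varies on $I$ by $O(H(P)Q_u^{-n-1})$. By (a), the first minimum of the lattice for the norm $N_I$ is $\gg1$, and Taylor expansion shows that the unit ball has volume $\asymp1$. Minkowski's second theorem gives (c).

For (d), let $x_0$ be the midpoint of $I$ and let $C$ be a large constant. By (c), there is an integer polynomial within bounded $N_I$-distance of $CQ_u(x-x_0)$. It has height $\ll CQ_u$ and changes sign in the middle half of $I$.
\end{proof}

\section{Results, new and earlier}\label{sec:results}

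Let
\[
\lambda=\liminf_{H\to\infty}\frac{-\log\Psi(H)}{\log H},
\]
and interpret $1/\infty$ as $0$.

\begin{theorem}\label{the:main}
Let $n\ge2$, and let $\Psi$ be non-increasing with $H^{n+1}\Psi(H)\to0$. Then $E_n^*(\Psi)$ and $E_n(\Psi)$ are non-empty, and
\[
\dimh E_n^*(\Psi)=\dimh E_n(\Psi)=\frac{n+1}{\lambda}.
\]
\end{theorem}

The theorems of Baker and Schmidt \cite{bs} and Bernik \cite{bernik} state that $W_n^*(H^{-w-1})$ and $W_n(H^{-w-1})$ have dimension $(n+1)/(w+1)$ for $w\ge n$. They give the upper bounds in Theorem~\ref{the:main}. The new part is the existence and the lower bound.

The hypothesis is the analogue of the one in \cite{jarnik,bm}, with no regularity or convergence assumption on $\Psi$. It cannot be weakened to $\Psi(H)=O(H^{-n-1})$, since by Dirichlet's principle $E_n(CH^{-n-1})$ contains no point of $[0,1]$ when $C$ is large. At this borderline, V.~Beresnevich \cite{beresnevich} has constructed numbers whose order of approximation is $H^{-n-1}$ up to constant factors.

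For power functions, Theorem~\ref{the:main} says that the constant can be prescribed along with the exponent.

\begin{corollary}
Let $w>n$ and $c>0$. The set of real $x$ with
\[
\liminf_{H(\alpha)\to\infty}H(\alpha)^{w+1}|x-\alpha|=c
\]
has Hausdorff dimension $(n+1)/(w+1)$. So has the set of real $x$ with $\liminf_{H(P)\to\infty}H(P)^w|P(x)|=c$.
\end{corollary}

\begin{example}
Let $\Psi(H)=H^{-n-1}/\log(H+1)$. Since $\sum H^n\Psi(H)$ diverges, $W_n^*(c\Psi)$ has full Lebesgue measure for every $c>0$, see \cite[Chapter~6]{book}. Hence $E_n^*(\Psi)$ is a null set. By Theorem~\ref{the:main}, it has dimension one.
\end{example}

\section{Proof of Theorem~\ref{the:main}}\label{sec:proof}

We treat both sets together. Put
\[
\rho_P(x)=\frac{|P(x)|}{H(P)\Psi(H(P))}.
\]
For $E_n(\Psi)$, let $\cP$ be the set of all polynomials and $R_P=\rho_P$. For $E_n^*(\Psi)$, let $\cP$ be the set of minimal polynomials of real algebraic numbers, and let $R_P(x)$ be the distance from $x$ to the real roots of $P$, divided by $\Psi(H(P))$.

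In both cases $R_P$ vanishes at the real roots of $P$. On $[0,1]$ it has Lipschitz constant $\ll1/\Psi(H(P))$ and satisfies $R_P\ge c_*\rho_P$ for a constant $c_*>0$. We are looking for $x$ such that
\begin{equation}\label{eq:goal}
\liminf_{P\in\cP,\ H(P)\to\infty}R_P(x)=1,\qquad R_P(x)<1\text{ for infinitely many }P\in\cP.
\end{equation}

A polynomial has \emph{level} $t$ if $MQ_t\le H(P)<MQ_{t+1}$. For integers $t\ge0$, put
\[
\beta(t)=-\log_2\Psi(MQ_t),\qquad b(t)=\beta(t)-t.
\]
Then $b(t)\to\infty$ and $\liminf\beta(t)/t=\lambda/(n+1)$.

Since $\Psi$ can be irregular, the approximations must be placed at suitable scales, as is also done in \cite{bm,bds}. We call $u$ a \emph{$\theta$-record} if
\begin{equation}\label{eq:record}
\beta(t)-\beta(u)\ge(1-\theta)\frac{\beta(u)}{u}(t-u)\qquad\text{for all }t\ge u.
\end{equation}
For large $u$ this implies $b(t)\ge b(u)-\theta(t-u)$.

\begin{lemma}\label{lem:records}
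For every $\theta\in(0,1)$ there is a sequence of $\theta$-records $u\to\infty$ along which $\beta(u)/u\to\lambda/(n+1)$.
\end{lemma}

\begin{proof}
If $\lambda=\infty$, let $u$ minimise $\beta(t)/t$ over $t\ge t_1$, and let $t_1\to\infty$. Otherwise put $\lambda'=\lambda/(n+1)$, take $t_1\to\infty$ with $\beta(t_1)/t_1\to\lambda'$, and let $u$ minimise $\beta(t)-(1-\theta/2)\lambda't$ over $t\ge t_1$. The minimum is at most $(\theta\lambda'/2+o(1))t_1$, so $\beta(u)/u\to\lambda'$. Minimality then gives \eqref{eq:record} for large $t_1$.
\end{proof}

Let $C_2=n^2/\gamma+2$ and $\theta_0=1/(2C_2)$, and note that $\theta_0<\gamma/4$. The following estimate is proved in the Appendix.

\begin{lemma}\label{lem:tail}
There is $p_1>0$ with the following property. Let $u$ be a sufficiently large $\theta_0$-record, let $I$ be good of scale $u$, and let $J\subset I$ be an interval with $|J|\ge c2^{-\beta(u)}$. For $t\ge u$, the set of $x\in J$ such that $\rho_P(x)\le2/c_*$ for some $P$ of level $t$ has measure
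\[
\ll_c\bigl(2^{-p_1(t-u)}+2^{-p_1b(t)}\bigr)|J|.
\]
\end{lemma}

We now describe the sets into which mass will be moved. Let $I$ be good of scale $u$. An \emph{$(\varepsilon,A)$-landing} in $I$ consists of a dyadic interval $S\subset I$ with $|S|\ge2^{-\beta(u)-A}$, and a union $U\subset S$ of good intervals of a common scale $v$, such that $|U|\ge|S|/4$ and
\begin{equation}\label{eq:landing}
1-\varepsilon<\min\{\,R_P(x):P\in\cP,\ c_0Q_u<H(P)\le c_0Q_v\,\}<1\qquad(x\in U).
\end{equation}

\begin{lemma}\label{lem:landing}
For every $\varepsilon\in(0,1)$ there is an $A$ such that, for every sufficiently large $(\theta_0/2)$-record $u$, every good interval of scale $u$ contains an $(\varepsilon,A)$-landing.
\end{lemma}

We postpone the proof to Section~\ref{sec:landing} and deduce the theorem.

Suppose first that $\lambda<\infty$. Fix $\sigma\in(0,1)$ and $0<s<\sigma(n+1)/\lambda$. Take an integer $L_0$ with $2^{p\gamma L_0}\ge(4C_1)^n$ and $(1-\sigma)L_0\ge1$. Starting from one good interval of mass one, we build a Cantor set and a measure $\mu$ on it by steps of two kinds.

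In an \emph{ordinary step}, a good interval of scale $u$ is replaced by its good subintervals of scale $u+L$, where $L_0\le L\le2L_0$, and its mass is shared equally. By \eqref{eq:half}, each of them receives at most the fraction $2^{1-L}\le2^{-\sigma L}$. Hence, as long as only ordinary steps are used below $I$,
\begin{equation}\label{eq:ordinary}
\mu(J)\le2(|J|/|I|)^\sigma\mu(I)\qquad\text{for dyadic }J\subset I.
\end{equation}
In a \emph{transference step}, the mass of a good interval $I$ is spread uniformly over the set $U$ of a landing in $I$.

Suppose that $i-1$ rounds of transference have been made, leaving finitely many good intervals. For any large $u_i$, ordinary steps lead to a family $\cI_i$ of good intervals of scale $u_i$. By \eqref{eq:ordinary}, they satisfy $\mu(I)\le K_i2^{-\sigma u_i}$, where $K_i$ does not depend on $u_i$. Let $A_i$ be given by Lemma~\ref{lem:landing} for $\varepsilon_i=1/(i+1)$. By Lemma~\ref{lem:records} and the choice of $s$, we can take for $u_i$ a $(\theta_0/2)$-record so large that Lemma~\ref{lem:landing} applies and
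\begin{equation}\label{eq:choice}
K_i2^{-\sigma u_i}\,2^{s(\beta(u_i)+A_i)}\le2^{-i}.
\end{equation}
We make a transference step in every $I\in\cI_i$, using an $(\varepsilon_i,A_i)$-landing with interval $S(I)$, and continue.

Let $x$ be a point of the resulting Cantor set. A step from scale $u$ to scale $v$ controls the polynomials with $c_0Q_u<H(P)\le c_0Q_v$. For an ordinary step, Lemma~\ref{lem:good}(b) gives $|P(x)|\gg_{L_0}H(P)^{-n}$. Since $H^{n+1}\Psi(H)\to0$, the corresponding values $R_P(x)$ tend to infinity. For the $i$th transference step we have \eqref{eq:landing} with $\varepsilon=\varepsilon_i$. Thus $x$ satisfies \eqref{eq:goal}.

It remains to estimate the Riesz energy
\[
\iint|x-y|^{-s}\,\mathrm{d}\mu(x)\,\mathrm{d}\mu(y)\ll_s\sum_{k\ge0}2^{sk}\sum_{J\text{ of scale }k}\mu(J)^2 .
\]
We split it as in \cite{persson}. The terms with $k<u_i$ account for the interaction between different intervals of $\cI_i$, and the $i$th round of transference does not change them. The terms with $u_i\le k<u_{i+1}$ are self-energies. If $J\subset I\in\cI_i$ has such a scale $k$, then $|U|\ge|S(I)|/4$ and \eqref{eq:ordinary} give
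\[
\mu(J)\le\mu(I)\min\bigl\{1,\,8(2^{-k}/|S(I)|)^\sigma\bigr\}.
\]
Since $0<s<\sigma$, we obtain from \eqref{eq:choice} that
\[
\sum_{u_i\le k<u_{i+1}}2^{sk}\sum_{J}\mu(J)^2
\ll_{s,\sigma}\sum_{I\in\cI_i}\mu(I)^2|S(I)|^{-s}
\le\max_{I\in\cI_i}\mu(I)|S(I)|^{-s}\le2^{-i}.
\]
The energy is therefore finite, and the Cantor set has dimension at least $s$. Letting $\sigma\to1$ and $s\to(n+1)/\lambda$ gives the lower bound.

If $\lambda=\infty$, the same construction without \eqref{eq:choice} gives a non-empty set of points satisfying \eqref{eq:goal}. \qed

\section{Proof of Lemma~\ref{lem:landing}}\label{sec:landing}

Fix $\varepsilon$. We call a sequence $(I_j,u_j)$ \emph{bad} if $u_j\to\infty$, all $u_j$ are $\theta$-records for one $\theta<\theta_0$, and $I_j$ is a good interval of scale $u_j$ with no $(\varepsilon,A_j)$-landing, where $A_j\to\infty$. It is enough to show that there is no bad sequence.

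We first attach to every bad sequence a vector space $\cK$, which records how the roots cluster. We then show that a bad sequence gives rise to another one with a space of smaller dimension.

\subsection*{Passing to the limit}

Given a bad sequence, let $x_j$ be the midpoint of $I_j$, and let $P_{j,a}$ be the polynomials of Lemma~\ref{lem:good}(c) for $I_j$. We suppress $j$ in the notation
\[
Q=Q_{u_j},\qquad r=2^{-\beta(u_j)}.
\]
Only countably many sequences and conditions occur below. By a diagonal argument, we may assume that each sequence of numbers converges in $[-\infty,\infty]$, and that each condition holds either for all large $j$ or for no large $j$. In this section implied constants may depend on fixed vectors $a$, but never on $j$.

The functions $\eta\mapsto Q^nP_{j,a}(x_j+2^{-u_j}\eta)$ are bounded on $[-\frac12,\frac12]$, with second derivative $O(Q^{-n-1})$. We may therefore assume that they converge in $C^1$ to affine functions $\ell_a$. The map $a\mapsto\ell_a$ is linear. It maps $\R^{n+1}$ onto the affine functions, since $Q^{-n}$ and $Q(x-x_j)$ have bounded $N_{I_j}$-norm. By Lemma~\ref{lem:good}(a), $\ell_a\ne0$ for every non-zero $a\in\Z^{n+1}$.

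Let $\cZ$ be the set of $a\in\Z^{n+1}$ such that $P_{j,a}\in\cP$ for large $j$ and $\ell_a$ has a zero $\eta_a\in(-\frac12,\frac12)$. For $a\in\cZ$ and large $j$, the polynomial $P_{j,a}$ has exactly one root $\alpha_{j,a}$ in $I_j$, and
\begin{equation}\label{eq:linear}
H(P_{j,a})\asymp Q,\qquad |P_{j,a}(x)|\asymp Q|x-\alpha_{j,a}|\quad(x\in I_j).
\end{equation}
A polynomial of height $O(Q)$ with a root in $I_j$ is $P_{j,a}$ with $a$ bounded. So only finitely many $a\in\cZ$ lie below any given level $u_j+l$.

The zeros of the $\ell_a$ with $a\in\Z^{n+1}$ are dense. Passing to minimal polynomials, we see that the points $\eta_a$, $a\in\cZ$, are dense in $(-\frac12,\frac12)$. By Lemma~\ref{lem:good}(d), some $a\in\cZ$ has $H(P_{j,a})\le MQ$.

For $z\in\bigwedge^2\R^{n+1}$, define the Wronskian $W_{j,z}$ by linearity from
\[
W_{j,a\wedge a'}=P_{j,a}P_{j,a'}'-P_{j,a}'P_{j,a'},
\qquad\text{and put}\qquad
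\omega_j(z)=\frac{W_{j,z}(x_j)}{Q^2r}.
\]
Let $\cK$ be the real span of the integer vectors $z$ for which $\omega_j(z)$ is bounded. On $\cK$ the functionals $\omega_j$ converge to a linear functional $\omega$. For integer $z\notin\cK$ we have $|\omega_j(z)|\to\infty$.

Suppose that bad sequences exist. We choose one, together with its bases, for which $\dim\cK$ is minimal.

\subsection*{Two cases that give a landing}

Consider the following possibilities.
\begin{enumerate}
\item[(i)] $\Psi(MQ_{u_j+l})/\Psi(H(P_{j,a}))\to0$ for some $l\ge0$ and some $a\in\cZ$.
\item[(ii)] Condition (i) fails, and there is $a_0\in\cZ$ such that for every $a\in\cZ$, the ratio $|\alpha_{j,a}-\alpha_{j,a_0}|/r$ tends to $0$ or to $\infty$.
\end{enumerate}
If (i) fails, then monotonicity of $\Psi$ and the existence of $a\in\cZ$ with $H(P_{j,a})\le MQ$ give
\begin{equation}\label{eq:tame}
\Psi(H(P_{j,a}))\asymp r\quad(a\in\cZ),\qquad \beta(u_j+l)-\beta(u_j)=O_l(1)\quad(l\ge0).
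\end{equation}

We show that (i) and (ii) are both impossible. In case (i), choose $a_0\in\cZ$ such that $\Psi(H(P_{j,a}))\ll\Psi(H(P_{j,a_0}))$ for all $a\in\cZ$. This can be done since only finitely many $a\in\cZ$ have height at most $MQ$. In both cases put $r^*=\Psi(H(P_{j,a_0}))$, so that $r\ll r^*=o(|I_j|)$. We use the coordinate $\xi$ given by $x=\alpha_{j,a_0}+r^*\xi$.

Let $\cA$ consist of those $a\in\cZ$ for which $\Psi(H(P_{j,a}))\asymp r^*$ and $(\alpha_{j,a}-\alpha_{j,a_0})/r^*$ has a finite limit $\xi_a$. For $a\in\cA$, the functions $R_{P_{j,a}}$ are uniformly Lipschitz in $\xi$. We may assume that they converge locally uniformly to a function $g_a$. By \eqref{eq:linear},
\[
g_a(\xi_a)=0,\qquad g_a(\xi)\gg|\xi-\xi_a|.
\]
Let $a\notin\cA$ be an integer vector with $P_{j,a}\in\cP$ and $H(P_{j,a})>c_0Q$. Then
\begin{equation}\label{eq:negligible}
\rho_{P_{j,a}}\to\infty\quad\text{in measure on bounded sets of }\xi .
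\end{equation}
For $a\in\cZ$ this follows from \eqref{eq:linear}. Otherwise $\ell_a(\eta_{a_0})\ne0$, and it follows from $H^{n+1}\Psi(H)\to0$.

In case (i), the set $\cA$ is finite. In case (ii), all $\xi_a$ are zero. If moreover $P_{j,a}$ has level $t=u_j+l$ with $l\ge0$, then Lemma~\ref{lem:good}(a) shows that its slope on $I_j$ is $\gg Q_t2^{-(1-\gamma)l}$ for large $j$. By \eqref{eq:record}, $\Psi(H(P_{j,a}))\le r2^{-(1-\theta)l}$. Hence
\[
g_a(\xi)\ge c\,2^{(\gamma-\theta)l}|\xi|,
\]
with $c>0$ independent of $a$.

In both cases, $g=\inf_{a\in\cA}g_a$ is, locally on $(0,\infty)$, the minimum of finitely many $g_a$. So $g$ is continuous there, tends to $0$ at $0$, and tends to $\infty$ at $\infty$. Choose a compact interval $\Sigma\subset(0,\infty)$ of positive length on which $1-\varepsilon<g<1$. Put
\[
J=\alpha_{j,a_0}+r^*\Sigma\subset I_j,\qquad v=u_j+\lfloor C_2b(u_j)\rfloor,
\]
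and let $S\subset J$ be a dyadic interval with $|S|\ge|J|/4$. Then $|S|\ge2^{-\beta(u_j)-A}$, with $A$ independent of $j$.

Let $\cA_L$ be the finite set of $a\in\cA$ with $H(P_{j,a})<MQ_{u_j+L}$. For $L$ large and then $j$ large,
\begin{equation}\label{eq:finitemin}
1-\varepsilon<\min_{a\in\cA_L}R_{P_{j,a}}<1\qquad\text{on }J.
\end{equation}
These polynomials have heights in $(c_0Q,c_0Q_v]$, by Lemma~\ref{lem:good}(b) and since $v-u_j\to\infty$.

Let $B$ be the set of $x\in J$ such that $\rho_P(x)\le2/c_*$ for some other $P\in\cP$ with height in this range. If such a $P$ has height less than $MQ_{u_j+L}$, then $N_{I_j}(P)\ll_L1$. By \eqref{eq:negligible}, these polynomials contribute $o(|J|)$ to $|B|$. For the remaining levels we use Lemma~\ref{lem:tail}. Since $b(t)\ge b(u_j)/2$ for $u_j\le t\le v$, we get
\[
|B|\ll_\Sigma\bigl(2^{-p_1L}+b(u_j)2^{-p_1b(u_j)/2}+o(1)\bigr)|J|,
\]
where the implied constant does not depend on $L$. We fix $L$ so large that $|B|<|S|/4$ for large $j$.

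By \eqref{eq:markov},
\[
\Phi(S)\ll(|I_j|/|S|)^{pn}\Phi(I_j)\ll_\Sigma2^{pnb(u_j)}.
\]
The scale of $S$ is at most $u_j+b(u_j)+A$. By the choice of $C_2$ and \eqref{eq:half}, at least half of the subintervals of $S$ of scale $v$ are good when $j$ is large. So at least a quarter of them are good and contain a point outside $B$. Let $U$ be their union.

By Lemma~\ref{lem:good}(b), applied to these subintervals, every polynomial $P$ considered in the definition of $B$ satisfies $R_P\ge c_*\rho_P\ge1$ on $U$. Together with \eqref{eq:finitemin}, this gives \eqref{eq:landing}. Thus $I_j$ contains an $(\varepsilon,A)$-landing for all large $j$, contrary to badness.

\subsection*{The remaining case}

We now know that \eqref{eq:tame} holds and that (ii) fails. So for every $a\in\cZ$ there is $a'\in\cZ$ with
\begin{equation}\label{eq:partner}
|\alpha_{j,a}-\alpha_{j,a'}|\asymp r .
\end{equation}
In particular $\eta_a=\eta_{a'}$. Liouville's inequality gives $r\gg Q^{-2n}$.

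The derivative of $PR'-P'R$ is $PR''-P''R$. Hence, for fixed $z$, the polynomial $W_{j,z}$ varies on $I_j$ by
\begin{equation}\label{eq:variation}
O(Q^{1-n}|I_j|)=O(Q^{-2n})=o(Q^2r).
\end{equation}
For a pair as in \eqref{eq:partner}, we have $|W_{j,a\wedge a'}(\alpha_{j,a})|\asymp Q^2r$ by \eqref{eq:linear}. It follows that $a\wedge a'\in\cK$ and $\omega(a\wedge a')\ne0$.

Define linear maps $\iota_\eta$ by
\[
\iota_\eta(a\wedge a')=\ell_a(\eta)a'-\ell_{a'}(\eta)a .
\]
The kernel of $\iota_\eta$ is the exterior square of the hyperplane $\{a:\ell_a(\eta)=0\}$. The ranks of $\iota_\eta$ and of $(\iota_\eta,\omega)$ on $\cK$ are constant for $\eta$ outside a finite set $F$. We have just seen that the second rank exceeds the first at each of the infinitely many points $\eta_a$. Hence for every $\eta\notin F$ there is
\begin{equation}\label{eq:zeta}
z(\eta)\in\cK\qquad\text{with}\qquad\iota_\eta z(\eta)=0,\quad\omega(z(\eta))=1 .
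\end{equation}
By Cramer's rule, $z(\eta)$ can be chosen bounded on compact sets that avoid $F$.

We now move to a finer scale. Fix $\theta<\theta_1<\theta_2<\theta_0$ and a large integer $y_0$. Let $t_j$ minimise
\[
\beta(t)-(1-\theta_1)\frac{\beta(u_j)}{u_j}\,t\qquad\text{over }t\ge u_j+y_0.
\]
The ratios $\beta(u_j)/u_j$ are bounded, since $r\gg Q^{-2n}$. By \eqref{eq:record} and \eqref{eq:tame}, both $t_j-u_j$ and $\beta(t_j)-\beta(u_j)$ are bounded in $j$. So there is $y\ge y_0$ such that $u'=u_j+y$ is a $\theta_2$-record for infinitely many $j$.

For these $j$, use \eqref{eq:half} to choose a good interval $I'\subset I_j$ of scale $u'$ whose midpoint $x_j+2^{-u_j}\eta$ satisfies $\operatorname{dist}(\eta,F)\ge c$. Here $c>0$ can be taken independent of $y$ and $j$. Let $|\cdot|'$ and $\omega'$ be the Euclidean norm and the normalised Wronskian that belong to $I'$ and its basis. We view them as functions on $\bigwedge^2\R^{n+1}$ through the basis of $I_j$. Put $T=2^{y/(n+1)}$ and $r'=2^{-\beta(u')}$. By \eqref{eq:variation}, for fixed $y$ and $z$,
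\begin{equation}\label{eq:newomega}
\omega'(z)=T^{-2}\,\frac{r}{r'}\,\bigl(\omega_j(z)+o(1)\bigr),
\end{equation}
and $r/r'\asymp_y1$ by \eqref{eq:tame}. If $j$ is large enough in terms of $y$, the following three statements hold.

First, $I'$ has no $(\varepsilon,y)$-landing. Indeed, by Lemma~\ref{lem:good}(b) for $I'$, all $P\in\cP$ with $c_0Q<H(P)\le c_0Q_{u'}$ satisfy $R_P\ge1$ on $I'$. An $(\varepsilon,y)$-landing in $I'$ would therefore be an $(\varepsilon,y+\beta(u')-\beta(u_j))$-landing in $I_j$, and this parameter is bounded in $j$.

Second, every integer vector $z$ with $|z|'\le y$ and $|\omega'(z)|\le y$ lies in $\cK$. This is because $|z|\ll_y|z|'$, so only finitely many $z$ are concerned, and \eqref{eq:newomega} excludes those outside $\cK$.

Third, the norm of $\omega'$ on $\cK$, with respect to $|\cdot|'$, is $\gg2^{(1-\theta)y}$, with a constant independent of $y$. To see this, let $a\in\R^{n+1}$ be a unit vector with $\ell_a(\eta)=0$. Then $H(P_{j,a})\ll Q$ and $\|P_{j,a}\|_{I'}\ll2^{-y}Q^{-n}$, so that $N_{I'}(P_{j,a})\ll1/T$. Since $z(\eta)$ is a bounded combination of wedge products of such vectors, $|z(\eta)|'\ll T^{-2}$. By \eqref{eq:zeta}, \eqref{eq:newomega} and \eqref{eq:record},
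\[
\frac{|\omega'(z(\eta))|}{|z(\eta)|'}\gg\frac r{r'}\ge2^{(1-\theta)y}.
\]

Choose one such $j$ for each $y_0$, with $j\to\infty$. By the first statement, the pairs $(I',u')$ form a new bad sequence. Let $\cK'$ be its space, after passing to a subsequence as before.

By the second statement, a fixed integer basis of $\cK'$ corresponds, far out in the new sequence, to independent vectors of $\cK$. So $\dim\cK'\le\dim\cK$. If equality held, these vectors would span $\cK$, and the norm of $\omega'$ on $\cK$ would stay bounded. The third statement excludes this. Hence $\dim\cK'<\dim\cK$, which contradicts minimality. \qed

\section{Appendix: Proofs of Lemmas~\ref{lem:contraction} and \ref{lem:tail}}

We use the following case of the non-divergence theorem of D.~Kleinbock and G.~Margulis \cite[Theorem~5.2 and Proposition~3.2]{km}. Let $G(x)$ be an invertible $(n+1)\times(n+1)$ matrix whose entries are real polynomials of degree at most $n$, and let $I$ be an interval. Suppose that for every non-zero subgroup $\Gamma\subset\Z^{n+1}$, the supremum over $I$ of the covolume of $G(x)\Gamma$ is at least $c$. Then the set of $x\in I$ for which $G(x)\Z^{n+1}$ contains a non-zero vector shorter than $\epsilon$ has measure $\ll_c\epsilon^{\kappa}|I|$, where $\kappa\in(0,1]$ depends only on $n$.

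Let $|P|$ be the Euclidean norm of the coefficients of $P$. For a group $\Gamma$ of integer polynomials, let $h(\Gamma)$ be its covolume in this norm. Let $D_\Gamma(I)$ be the maximum of $\|P\|_I$ over real $P$ in the span of $\Gamma$ with $|P|=1$. If $\Gamma$ has rank $k$, its covolume for the quadratic form $|P|^2/Q^2+P(x)^2/\delta^2$ is
\begin{equation}\label{eq:covolume}
\frac{h(\Gamma)}{Q^k}\Bigl(1+\frac{Q^2D_\Gamma(\{x\})^2}{\delta^2}\Bigr)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:nd}
Let $I\subset[0,1]$ be an interval, let $K,Q\ge1$, and let $0<\delta,\delta'\le Q$ satisfy $\delta\delta'Q^{n-1}\le1/K$. Suppose that every $\Gamma$ of rank $1\le k\le n$ with $h(\Gamma)<KQ^k$ satisfies
\[
h(\Gamma)D_\Gamma(I)\gg K\delta Q^{k-1}.
\]
Then the set of $x\in I$ for which some $P$ has $H(P)\ll Q$, $|P(x)|\ll\delta$ and $|P'(x)|\ll\delta'$ has measure $\ll K^{-p_0}|I|$, where $p_0=\kappa/(n+1)$. The last implied constant depends on the preceding ones.
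\end{lemma}

\begin{proof}
Let
\[
G(x)P=K^{-1/(n+1)}\Bigl(\frac{P(x)}{\delta},\frac{P'(x)}{\delta'},\frac{P''(x)}{2!\,Q},\ldots,\frac{P^{(n)}(x)}{n!\,Q}\Bigr).
\]
The determinant is at least one. Since $\delta,\delta'\le Q$, we have
\[
K^{2/(n+1)}|G(x)P|^2\gg|P|^2/Q^2+P(x)^2/\delta^2.
\]
By \eqref{eq:covolume}, the supremum of the covolume of a group of rank $k\le n$ is $\gg K^{1-k/(n+1)}\ge1$. The polynomials in the statement give vectors of length $\ll K^{-1/(n+1)}$, so the non-divergence theorem applies.
\end{proof}

Let $I$ have scale $u$. By Dirichlet's principle, $m_u(I)\ll Q_u^{-n}$, so that $w_u(I)\gg1$ and $\Phi(I)\gg1$. Put $\tilde w_u=w_u(I)^n$, put $\tilde w_j=w_j(I)$ for $j>u$, and let
\[
V_t=\sup_{j\ge u}2^{-\gamma|t-j|}\tilde w_j .
\]
For any $p\in(0,1)$ we then have $\sum_{t\ge u}V_t^p\ll_p\Phi(I)^n$.

\begin{lemma}\label{lem:subgroups}
Let $t\ge u$ and $K\ge1$. If $\Gamma$ has rank $1\le k\le n$ and $h(\Gamma)<KQ_t^k$, then
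\[
h(\Gamma)D_\Gamma(I)\gg K^{-n}Q_t^{k-1-n}2^{\gamma(t-u)}/V_t .
\]
\end{lemma}

\begin{proof}
Write $h=h(\Gamma)$ and $D=D_\Gamma(I)$. Let $c>0$ be a small constant, and let $j\ge u$ be the least integer with $h\le(cQ_j)^k$. We claim that
\begin{equation}\label{eq:levelj}
hD\gg Q_j^{k-1-n}2^{\gamma(j-u)}/\tilde w_j .
\end{equation}
By Minkowski's theorem, $\Gamma$ contains a polynomial with $|P|\ll h^{1/k}$, and so $H(P)\le Q_j$. It follows that
\begin{equation}\label{eq:shortest}
hD\gg m_j(I)\,h^{(k-1)/k}.
\end{equation}
If $j>u$, then $h\gg Q_j^k$, and \eqref{eq:levelj} follows.

If $j=u$, put $Q'=cQ_u/w_u(I)\le Q_u$. A polynomial with $|P|\le Q'$ varies on $I$ by at most $m_u(I)/2$, so $|P(x)|\ge m_u(I)/2$ for all $x\in I$. By Minkowski's theorem and \eqref{eq:covolume},
\[
\frac h{Q'^k}+\frac{hD}{m_u(I)Q'^{k-1}}\gg1.
\]
If the first term is small, this gives $hD\gg m_u(I)Q'^{k-1}$. Otherwise \eqref{eq:shortest} gives the same bound. So $hD\gg Q_u^{k-1-n}w_u(I)^{-k}$, which implies \eqref{eq:levelj}.

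If $j\le t$, then $Q_j^{k-1-n}\ge Q_t^{k-1-n}2^{2\gamma(t-j)}$. If $j>t$, then $Q_j^k\ll h<KQ_t^k$, so that $Q_j^{k-1-n}\gg K^{-n}Q_t^{k-1-n}$. In either case \eqref{eq:levelj} and the definition of $V_t$ give the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:contraction}]
Let $u'=u+L$ and $t\ge u'$. Take
\[
y\ge y_t:=2^{-\gamma L}V_t+2^{-(t-u')/4},
\]
and put
\[
\delta=Q_t^{-n}2^{\gamma(t-u')}/y,\qquad \delta'=\min\{Q_t,2^{u'}\delta\},\qquad K=(y/y_t)^{1/(n+1)}.
\]
Since $\gamma\le1/4$, we have $\delta\le Q_t$ and
\[
\delta\delta'Q_t^{n-1}\le2^{-(t-u')/2}y^{-2}\le(y_t/y)^2\le1/K.
\]
For the groups in Lemma~\ref{lem:subgroups},
\[
\frac{h(\Gamma)D_\Gamma(I)}{\delta Q_t^{k-1}}\gg K^{-n}\frac{2^{\gamma L}y}{V_t}\ge K.
\]
So Lemma~\ref{lem:nd} applies on $I$ with $Q=Q_t$.

Suppose that $I'\subset I$ has scale $u'$ and $w_t(I')>y$. Then some $P$ with $H(P)\le Q_t$ has $\|P\|_{I'}\le\delta$, and $\|P'\|_{I'}\ll\delta'$ by \eqref{eq:markov}. Hence the proportion of such $I'$ is $\ll(y_t/y)^{p_0/(n+1)}$.

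Take $p=p_0/(2n+2)$. Integrating over $y$, we find that the mean of $w_t(I')^p$ is
\[
\ll y_t^p\le2^{-p\gamma L}V_t^p+2^{-p(t-u')/4}.
\]
Summing over $t\ge u'$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Write $l=t-u$. We apply Lemma~\ref{lem:nd} on $J$ with
\[
Q=\delta'=Q_t,\qquad \delta=Q_t^{-n}2^{-b(t)},\qquad K=2^{\min\{b(t),\,\gamma^2l\}}.
\]
This gives the stated bound with $p_1=\gamma^2p_0$, once the hypothesis on groups is checked.

Let $\Gamma$ have rank $k\le n$ and $h(\Gamma)<KQ_t^k$. Since $I$ is good, $V_t\ll1$. Since also $K^{n+1}\le2^{\gamma l/2}$, Lemma~\ref{lem:subgroups} gives
\begin{equation}\label{eq:margin}
h(\Gamma)D_\Gamma(I)\gg KQ_t^{k-1-n}2^{\gamma l/2},\qquad D_\Gamma(I)\gg2^{-t+\gamma l/2}.
\end{equation}
It therefore suffices to prove that
\begin{equation}\label{eq:zoom}
D_\Gamma(J)\gg_c2^{-b(t)-\gamma l/2}D_\Gamma(I).
\end{equation}

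Take a real polynomial attaining $D_\Gamma(I)$, and let $c_0',\ldots,c_n'$ be its Taylor coefficients at a point of $J$. Its supremum on $I$ is $\asymp\max_i|c_i'||I|^i$, and likewise on $J$. If the maximum for $I$ is attained at $i$, then
\[
D_\Gamma(I)\ll2^{-iu},\qquad D_\Gamma(J)\gg_c2^{-ib(u)}D_\Gamma(I).
\]
Put $\tau=\beta(u)/u\ge1$, so that $b(u)=(\tau-1)u$. By \eqref{eq:record},
\[
b(t)+\theta_0l\ge b(u)+(1-\theta_0)(\tau-1)l .
\]
If $i\le1$, the right-hand side is at least $ib(u)$.

If $i\ge2$, then \eqref{eq:margin} gives $iu\le u+(1-\gamma/2)l+O(1)$. In particular $l\ge u-O(1)$, and for large $u$ we get $iu\le u+(1-\theta_0)l$. Multiplying by $\tau-1$, we see that the right-hand side is again at least $ib(u)$.

In both cases $ib(u)\le b(t)+\gamma l/2$, which proves \eqref{eq:zoom}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bs} A.~Baker, W.~M.~Schmidt, \emph{Diophantine approximation and Hausdorff dimension}, Proc. London Math. Soc. 21 (1970), 1--11.

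\bibitem{bf} P.~Bandi, R.~Fregoli, \emph{On the Hausdorff dimension of weighted exactly approximable vectors}, arXiv:2601.12121.

\bibitem{bds} P.~Bandi, N.~de~Saxc\'e, \emph{Hausdorff dimension and exact approximation order in $\R^n$}, Ann. Sci. \'Ec. Norm. Sup\'er.

\bibitem{beresnevich} V.~Beresnevich, \emph{Badly approximable points on manifolds}, Invent. Math. 202 (2015), 1199--1240.

\bibitem{bdv} V.~Beresnevich, D.~Dickinson, S.~Velani, \emph{Sets of exact `logarithmic' order in the theory of Diophantine approximation}, Math. Ann. 321 (2001), 253--273.

\bibitem{bny} V.~Beresnevich, E.~Nesharim, L.~Yang, \emph{Winning property of badly approximable points on curves}, Duke Math. J. 171 (2022).

\bibitem{bernik} V.~I.~Bernik, \emph{Application of the Hausdorff dimension in the theory of Diophantine approximations}, Acta Arith. 42 (1983), 219--253.

\bibitem{bugeaud03} Y.~Bugeaud, \emph{Sets of exact approximation order by rational numbers}, Math. Ann. 327 (2003), 171--190.

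\bibitem{book} Y.~Bugeaud, \emph{Approximation by algebraic numbers}, Cambridge Tracts in Mathematics 160, Cambridge University Press, 2004.

\bibitem{bm} Y.~Bugeaud, C.~G.~Moreira, \emph{Sets of exact approximation order by rational numbers III}, Acta Arith. 146 (2011), 177--193.

\bibitem{emm} A.~Eskin, G.~Margulis, S.~Mozes, \emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. 147 (1998), 93--141.

\bibitem{hlw} Y.~He, B.~Li, B.~Wang, \emph{Fourier dimension for exactly approximable matrices}, arXiv:2610.23680.

\bibitem{jarnik} V.~Jarn\'ik, \emph{\"Uber die simultanen diophantischen Approximationen}, Math. Z. 33 (1931), 505--543.

\bibitem{km} D.~Kleinbock, G.~Margulis, \emph{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. 148 (1998), 339--360.

\bibitem{persson} T.~Persson, \emph{A mass transference principle and sets with large intersections}, arXiv preprint, 2019.

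\bibitem{schleischitz} J.~Schleischitz, \emph{Generalizations of a result of Jarn\'ik on simultaneous approximation}, Mosc. J. Comb. Number Theory 6 (2016).

\end{thebibliography}

\end{document}
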